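\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Coprime commutators and the Fitting subgroup]{Conjugacy classes of coprime commutators and the index of the Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20E45, 20F24, 20D25}
\keywords{Coprime commutators, conjugacy classes, Fitting subgroup, orbits of linear groups}

\begin{abstract}
Let $G$ be a finite group in which every commutator of two elements of coprime orders has at most $n$ conjugates. Detomi, Morigi and Shumyatsky showed that the index of the Fitting subgroup $F(G)$ is bounded by some function of $n$. We prove the following.

\noindent The index of $F(G)$ is at most $n^7$, and at most $n^4$ if $G$ is soluble.

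\noindent The index of $F(G)$ in the second Fitting subgroup is at most $n^{1503/748}$, and this bound is best possible. In particular, the inequality $[G:F(G)]\leq n^2$ is false in general.

\noindent The exponent $1503/748$ comes from sharp bounds for the largest orbit of a linear $2$-group in characteristics $3$ and $5$.
\end{abstract}

\maketitle

\section{Introduction}

A bound on the sizes of conjugacy classes forces a group to be close to abelian. Write $x^G$ for the class of an element $x$ in a group $G$. By a theorem of B. H. Neumann \cite{bhn}, if $|x^G|\leq n$ for all $x$, then $|G'|$ is bounded in terms of $n$. For finite groups the same hypothesis gives $[G:F(G)]\leq n^2$, where $F(G)$ is the Fitting subgroup, because Guralnick and Robinson \cite{gr} proved that the commuting probability of $G$ is at most $[G:F(G)]^{-1/2}$. Groups in which only the classes of commutators are bounded were studied in \cite{ds,es}.

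A \emph{coprime commutator} in a finite group is an element $[x,y]$ such that the orders of $x$ and $y$ are coprime. These elements are all trivial precisely when the group is nilpotent. Detomi, Morigi and Shumyatsky \cite[Theorem 1.1]{dms} proved that if every coprime commutator has at most $n$ conjugates, then $[G:F(G)]$ is bounded in terms of $n$. They give no explicit bound, and their argument passes through indices as large as $(n!)!$. We are not aware of any later estimate. Our first result is a polynomial bound.

\begin{theorem}\label{main}
Let $G$ be a finite group in which every coprime commutator has at most $n$ conjugates, and let $R$ be its soluble radical. Then $[R:F(G)]\leq n^4$ and $[G:R]\leq n^3$. In particular,
\[[G:F(G)]\leq n^7.\]
\end{theorem}

In view of \cite{gr}, one might expect the true bound to be $n^2$. This is false, by a small margin. Define $F_2(G)$ by $F_2(G)/F(G)=F(G/F(G))$, and put
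\[\theta=\frac12\Bigl(1+\frac{18}{11}+\frac{47}{34}\Bigr)=\frac{1503}{748}=2.00935\ldots\]

\begin{theorem}\label{meta}
Under the hypothesis of Theorem \ref{main} we have $[F_2(G):F(G)]\leq n^\theta$. If $G$ has odd order, then $[F_2(G):F(G)]\leq n^2$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\epsilon>0$. For infinitely many $n$ the hypothesis of Theorem \ref{main} is satisfied by a metanilpotent group with $[G:F(G)]>(1-\epsilon)n^\theta$. For infinitely many $n$ it is satisfied by a metabelian group of odd order with $[G:F(G)]>n^{2-\epsilon}$.
\end{theorem}

Thus the optimal exponent for metanilpotent groups is exactly $\theta$. For soluble groups it lies between $\theta$ and $4$, and for arbitrary finite groups between $\theta$ and $7$. We have not been able to decide whether $[G:F(G)]\leq n^\theta$ always holds.

The number $\theta$ is explained by a result on orbits. For distinct primes $p,q$ define $c(p,q)=c(q,p)$ by
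\[c(2,3)=\frac{18}{11},\qquad c(2,5)=\frac{47}{34},\qquad c(2,r)=1+\frac1k\ \text{ if }r=2^k\pm1\geq7,\]
and $c(p,q)=1$ in all other cases.

\begin{theorem}\label{orbit}
Let a nilpotent $p'$-group $N$ act faithfully on a finite vector space $V$ over $\F_p$. There is $v\in V$ such that $|Q|\leq|v^Q|^{c(p,q)}$ for every prime $q\ne p$, where $Q$ is the Sylow $q$-subgroup of $N$. The constants $18/11$ and $47/34$ cannot be lowered.
\end{theorem}

For $2$-groups this refines the exponent $2$ of Passman \cite{pa} and Isaacs \cite{is}. The largest orbits of the full Sylow $2$-subgroup of $GL_{2^m}(p)$, for Fermat primes $p$, were recently determined by Keller and Riedl \cite[Theorem B]{kr}. We need all $2$-subgroups, and the constant $18/11$ is attained by a proper subgroup of a Sylow subgroup.

Section 2 lists the results that we quote. Theorem \ref{orbit} is proved in Section 3, and Section 4 constructs the random sets of primes over which we average. Soluble groups are treated in Section 5, the proof of Theorem \ref{main} is completed in Section 6, and Section 7 contains the examples. Only Theorem \ref{main} depends on the classification of finite simple groups.

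\section{Preliminaries}

From now on groups and modules are finite, and logarithms are to base $2$. For a set of primes $\pi$, a \emph{$\pi$-commutator} is an element $[x,y]$, where $x$ is a $\pi$-element and $y$ is a $\pi'$-element. An element is a coprime commutator if and only if it is a $\pi$-commutator for some $\pi$. Since $\pi$-elements of a quotient lift to $\pi$-elements, the hypothesis of Theorem \ref{main} passes to quotients as well as to subgroups. We say that $\pi$ \emph{separates} two primes if it contains exactly one of them.

The first lemma follows by fixing one coordinate at a time.

\begin{lemma}\label{chain}
Let $X$ act on sets $\Omega_1,\dots,\Omega_s$, let $\omega_i\in\Omega_i$, and let $X_i\leq X$ fix $\omega_1,\dots,\omega_{i-1}$. Then the $X$-orbit of $(\omega_1,\dots,\omega_s)$ has length at least $\prod_i|\omega_i^{X_i}|$.
\end{lemma}

\begin{theorem}\label{known}
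Let a $q$-group $Q$ act faithfully on a vector space $V$ over $\F_p$, where $p\ne q$.
\begin{itemize}
\item[\rm(a)] {\rm(\cite{pa}; see also \cite[\S4]{mw})} There is a regular orbit, unless one of $p,q$ is $2$ and the other is a Fermat or Mersenne prime.
\item[\rm(b)] {\rm\cite{is}} There is $v\in V$ with $|C_Q(v)|\leq|Q|^{1/q}$.
\end{itemize}
\end{theorem}

A \emph{base} of a linear group is a set of vectors whose pointwise stabilizer is trivial.

\begin{theorem}\label{bases}
Let $X$ be a soluble group.
\begin{itemize}
\item[\rm(a)] {\rm\cite{se}} If $X$ is a permutation group, then the points can be coloured with five colours so that only the identity preserves the colouring.
\item[\rm(b)] {\rm\cite{se}} If $X$ is an irreducible linear group, then it has a base of size at most $3$.
\item[\rm(c)] {\rm\cite[Theorem 1.1]{hm}} If $X$ is a completely reducible linear group over a field $E$ with $|E|\geq5$, then there are nonzero vectors $x,y$ such that every element of $X$ fixing the lines $Ex$ and $Ey$ is scalar. In particular, $\{x,y\}$ is a base.
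\end{itemize}
\end{theorem}

\begin{theorem}\label{orders}
{\rm(a) \cite{vd}} If $A$ is an abelian subgroup of a nonabelian simple group $S$ not isomorphic to any $PSL_2(q)$, then $|A|^3<|S|$.

{\rm(b) \cite{ma}} A primitive permutation group of degree $k$ not containing $A_k$ has order less than $3^k$.
\end{theorem}

An element is \emph{real} if it is conjugate to its inverse. The following facts are well known.

\begin{lemma}\label{real}
A real element of odd order is a coprime commutator. Every real element of odd order in $G/N$ is the image of a real element of odd order in $G$.
\end{lemma}
\begin{proof}
A real element $g$ is inverted by a $2$-element $t$. If $g$ has odd order, then $g=y^2=[t,y]$ for some $y\in\langle g\rangle$.

Suppose that $g,t\in G/N$, and let $D\leq G$ be minimal subject to mapping onto $\langle g,t\rangle$. Then $D\cap N\leq\Phi(D)$, so $D$ has a normal $2$-complement $O$. Lift $t$ to a $2$-element $u\in D$. The map $x\mapsto(x^{-1})^u$ is a permutation of $2$-power order of the preimages of $g$ in $O$. Their number is odd, so one of them is fixed.
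\end{proof}

\section{Large orbits of nilpotent linear groups}

Until the proof of Theorem \ref{orbit}, $p$ is a Fermat or Mersenne prime, $V\neq0$ is a vector space over $\F_p$, and $Q$ is a $2$-subgroup of $GL(V)$. Write $c(2,p)=1+\mu/\lambda$, where $(\lambda,\mu)$ is $(11,7)$, $(34,13)$ or $(k,1)$ according as $p=3$, $p=5$ or $p=2^k\pm1\geq7$. Define the \emph{excess} of a vector $v$, or of its orbit, by
\[e_Q(v)=(\lambda+\mu)\log|v^Q|-\lambda\log|Q|.\]
We want an orbit of nonnegative excess. As is usual in such problems, the induction has to keep track of several orbits. Put
\[t_1=\lambda,\qquad t_2=(\lambda-\mu)/2,\qquad t_3=0,\]
and call $Q$ \emph{good} if, for some $i\in\{1,2,3\}$, it has $i$ orbits of excess at least $t_i$.

Suppose that $V=V_1\oplus V_2$, where the $V_i$ are nonzero and are fixed or interchanged by $Q$. Let $B$ be the stabilizer of $V_1$, let $Q_1$ be the group induced by $B$ on $V_1$, and view $K=C_B(V_1)$ as a subgroup of $GL(V_2)$. For $v\in V_1$ let $L(v)\geq K$ be the group induced by $C_B(v)$ on $V_2$. For $w\in V_2$ we have $|(v+w)^B|=|v^{Q_1}||w^{L(v)}|$. Since $|B|=|Q_1||K|$, this gives
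\begin{equation}\label{sum}
\begin{split}
e_B(v+w)&=e_{Q_1}(v)+e_{L(v)}(w)+\lambda\log[L(v):K]\\
&\geq e_{Q_1}(v)+e_K(w).
\end{split}
\end{equation}
If $B\ne Q$, then
\begin{equation}\label{swap}
e_Q(v+w)=\begin{cases}e_B(v+w)-\lambda&\text{if $(v+w)^B$ is $Q$-invariant,}\\ e_B(v+w)+\mu&\text{otherwise.}\end{cases}
\end{equation}
The first alternative can occur only when $v$ and $w$ are $Q$-conjugate.

Let $W_d$ be a Sylow $2$-subgroup of $GL_d(p)$. Put $d_0=1$ if $p\equiv1\pmod4$ and $d_0=2$ otherwise. In the latter case $W_2$ is a semidihedral subgroup of $\Gamma L_1(p^2)$. If $d\geq d_0$ is a power of $2$, then $W_{2d}=W_d\wr C_2$, and if $d$ is not a power of $2$, then $W_d$ is reducible \cite{cf}. Call $Q$ \emph{exceptional} if $p\in\{3,5\}$ and $Q$ is a Sylow $2$-subgroup of $GL_d(p)$ with $d\in\{1,2,4,8\}$.

For $p\in\{3,5\}$ choose a nonzero vector $a_{d_0}\in\F_p^{d_0}$, put $b_{d_0}=0$, and define $a_{2d}=(a_d,a_d)$ and $b_{2d}=(a_d,b_d)$. The vectors $a_d,b_d$ lie in different $W_d$-orbits. Their stabilizers generate $W_d$, since the first contains the top group of this wreath product of copies of $W_{d_0}$, and the second contains the last copy of $W_{d_0}$. Their excesses under $W_d$ follow from \eqref{sum} and \eqref{swap}:
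\[
\begin{array}{c|rrrr|rrrrr}
&\multicolumn{4}{c|}{p=3}&\multicolumn{5}{c}{p=5}\\
d&2&4&8&16&1&2&4&8&16\\ \hline
\log|W_d|&4&9&19&39&2&5&11&23&47\\
e(a_d)&10&9&7&3&26&18&2&-30&-94\\
e(b_d)&-44&-27&-11&3&-68&-29&2&17&0
\end{array}
\]
For $p=3$ the group $W_1$ has an orbit of excess $7$. So every exceptional group has an orbit of excess at least $\lambda/2$, or two orbits of nonnegative excess. Moreover, $W_{16}$ is good. For $p=3$ this is in the table. For $p=5$ the vectors $(a_8,b_8)$, $(b_8,b_8)$ and $((b_4,b_4),b_8)$ have excess $0$ and different numbers of zero coordinates.

\begin{lemma}\label{good}
The group $Q$ is good or exceptional. In particular, it has an orbit of nonnegative excess.
\end{lemma}
\begin{proof}
We use induction on $\dim V$.

\emph{Case 1: $\dim V=1$.} Let $|Q|=2^s$. The trivial group is good, so let $s\geq1$. There are $(p-1)/2^s$ orbits of excess $\mu s$. If there are at least three, $Q$ is good. If there are two, then $\mu s\geq t_2$. If there is one, then $Q$ is exceptional or $\mu s=t_1$.

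\emph{Case 2: $Q$ is reducible.} Apply \eqref{sum} with $B=Q$. If $Q_1$ is good, then so is $Q$, because every $L(v)$ has an orbit of nonnegative excess. Likewise $Q$ is good if $L(v)$ is good for some $v$ of nonnegative excess. Otherwise $Q_1$ and all these groups $L(v)$ are exceptional. Then $Q$ has an orbit of excess at least $\lambda$, or two of excess at least $\lambda/2$, or at least three of nonnegative excess.

\emph{Case 3: $Q$ is irreducible and $\dim V=d_0=2$.} If $p=3$ and $Q\ne W_2$, then either $Q$ is $C_4$, $C_8$ or quaternion and has a regular orbit, of excess at least $14$, or $Q$ is dihedral of order $8$ and has two orbits of excess $3$.

Let $p=2^k-1\geq7$ and $C=Q\cap\F_{p^2}^*$. Write $|C|=2^s$, so that $s\leq k+1$. The group $C$ has at least $(p-1)/2\geq3$ orbits on nonzero vectors, all regular. We may therefore assume that $|Q|=2^{s+1}$. If $s\geq k$, then either $Q$ has a regular orbit, of excess $s+1>k$, or it has at least three orbits of excess $s-k$. If $s<k$, note that each element of $Q\setminus C$ fixes at most $p-1$ nonzero vectors. So at least $(p-1)2^{k-1}$ vectors lie in regular orbits, and there are at least three such orbits.

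In the remaining cases $Q$ is irreducible and $\dim V>d_0$. Hence there is a decomposition as above with $[Q:B]=2$. We record a consequence of \eqref{sum} and \eqref{swap}:
\begin{equation}\label{crit}
\begin{gathered}
\text{if $L(v)$ is good and $e_{Q_1}(v)+\lambda\log[L(v):K]\geq\lambda$,}\\
\text{then $Q$ is good.}
\end{gathered}
\end{equation}
Indeed, $B$ then has $j$ orbits of excess at least $\lambda+t_j$ for some $j$. Either all of them are $Q$-orbits, of excess at least $t_j$, or $Q$ has an orbit of excess greater than $\lambda$.

\emph{Case 4: $Q_1$ is not exceptional.} The groups $K$ and $L(v)$ are conjugate to subgroups of $Q_1$, so they are not exceptional either. By induction all these groups are good. Let $v_1,\dots,v_i$ represent $Q_1$-orbits of excess at least $t_i$, and let $w_1,\dots,w_j$ represent $K$-orbits of excess at least $t_j$. By \eqref{crit} we may assume that $i\geq2$.

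Each $w_b$ is $Q$-conjugate to at most one $v_a$. So at least $(i-1)j$ of the vectors $v_a+w_b$ have excess at least $t_i+t_j+\mu$ under $Q$. If two of them are $B$-conjugate, then the corresponding $L(v_a)$ fuses two $K$-orbits. This improves the inequality in \eqref{sum} by at least $\lambda+\mu$, so $Q$ is good. Otherwise these vectors lie in at least $\lceil(i-1)j/2\rceil$ orbits of $Q$. For $j=1$ and for $i=j=2$ we get an orbit of excess at least $t_1$. For $\{i,j\}=\{2,3\}$ we get two of excess at least $t_2$, and for $i=j=3$ we get three of positive excess.

\emph{Case 5: $Q_1=W_d$ is exceptional.} Here $d\geq d_0$. Identify $V_2$ with $V_1$ by means of an element of $Q\setminus B$. Then $Q\leq W_{2d}$, the subgroup $K$ is normal in $W_d$, and $[W_{2d}:Q]=[W_d:K]=2^m$, say. Since $W_{2d}$ is good or exceptional, assume that $m\geq1$.

Write $\{u,u'\}=\{a_d,b_d\}$, where $u$ has positive excess. The groups $C_B(u)$ and $C_B(u')$ generate $B$, so $L(u)$ and $L(u')$ generate $W_d$. If $K<L(u)<W_d$, then \eqref{crit} applies. So assume that $L(u)\in\{K,W_d\}$. Then one of $L(u),L(u')$ equals $W_d$, and consequently $Q$ is transitive on the $W_{2d}$-orbit of $b_{2d}$. Thus
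\[e_Q(b_{2d})=e(b_{2d})+\lambda m.\]
By the table this is at least $\lambda$, unless $(p,d)=(3,2)$, or $m=1$ and $(p,d)$ is $(3,4)$ or $(5,1)$.

If $(p,d)=(3,2)$, then again $m=1$. Indeed, the stabilizer of $u$ in $Q_1$ has order $2$, its normal closure has index $2$, and its image $L(u)/K$ under the epimorphism $Q_1\to W_2/K$ is either trivial or everything.

So in the three outstanding cases $Q$ has index $2$ in $W_{2d}$. If $Q$ is transitive on the $W_{2d}$-orbit of $a_{2d}$, this orbit has excess greater than $\lambda$. Otherwise it splits into two orbits of excess $e(a_{2d})-\mu$, which equals $2$, $0$, $5$ respectively. In the first case this is $t_2$. In the other two, $b_{2d}$ provides a third orbit of nonnegative excess.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Suppose first that $N$ is a $q$-group. By Theorem \ref{known}(a) we may assume that one of $p,q$ is $2$ and the other is a Fermat or Mersenne prime. If $q=2$, apply Lemma \ref{good}. If $p=2$, apply Theorem \ref{known}(b), noting that $q/(q-1)\leq c(2,q)$.

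In general use induction on $\dim V$. If $V=V_1\oplus V_2$ is reducible, choose vectors for $N/C_N(V_1)$ on $V_1$ and for $C_N(V_1)$ on $V_2$. Their sum works by Lemma \ref{chain}. If $V$ is irreducible, it is absolutely irreducible over the finite field $E=\mathrm{End}_N(V)$. It is therefore a tensor product over $E$ of faithful modules $V_q$ for the Sylow subgroups $Q$ of $N$. Choose a nonzero $v_q\in V_q$ by the first paragraph. Then $v=\bigotimes v_q$ satisfies $C_Q(v)=C_Q(v_q)$ for every $Q$, as required.

It remains to see that the two constants are attained (compare \cite[Theorem B]{kr}). The orbits of $W_d\wr C_2$ correspond to unordered pairs of $W_d$-orbits. Distinct orbits of lengths $x,y$ give length $2xy$, and a repeated orbit gives $x^2$. For $p=5$, the logarithms of the orbit lengths of $W_1,W_2,W_4,W_8$, in decreasing order, are
\[(2,0),\qquad(4,3,0),\qquad(8,8,6,\dots),\qquad(17,16,16,\dots).\]
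So $W_{16}$ has order $2^{47}$ and its longest orbit has length $2^{34}$. For $p=3$ the lists for $W_2,W_4,W_8$ are $(3,0)$, $(6,4,0)$ and $(12,11,8,\dots)$. A maximal subgroup of $W_8$ containing the stabilizer of $a_8$ splits the orbit of length $2^{12}$ in two. This subgroup has order $2^{18}$ and its longest orbit has length $2^{11}$.
\end{proof}

\section{Random sets of primes}

A $\pi$-commutator detects the action of a $q$-group on a $p$-group only when $\pi$ separates $p$ and $q$. A uniformly random $\pi$ does so with probability $1/2$, as in the standard argument for large cuts in graphs. We need to favour certain pairs.

\begin{lemma}\label{random}
Let $\sigma$ be a finite set of primes.
\begin{itemize}
\item[\rm(a)] There is a random subset of $\sigma$ which separates any two primes of $\sigma$ with probability at least $1/2$, and each of the pairs $\{2,3\}$, $\{2,5\}$, $\{2,7\}$ contained in $\sigma$ with probability $3/4$.
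\item[\rm(b)] There is a random subset of $\sigma$ which separates any two primes $p,q\in\sigma$ with probability at least $c(p,q)/\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a vector $(m_i)$ \emph{admissible} if there are random variables $X_i\in\{\pm1\}$ with $\E X_i=m_i$ and $\E X_iX_j=0$ for $i\ne j$. Admissibility is preserved by taking convex combinations, deleting entries and inserting zeros.

The vector $(\frac12,\frac12,\frac12,\frac12)$ is admissible: let exactly one variable, chosen uniformly, be $-1$. So is the vector consisting of $\frac34$ and seven entries $\frac14$. To see this, choose $z\in\F_2^3$ uniformly, put $f(0)=-1$ and $f(z)=1$ otherwise, and take the variables $\pm\chi(z)f(z)$ with suitable signs, where $\chi$ runs over the characters of $\F_2^3$. Finally, any entry $m_i$ of an admissible vector may be replaced by four entries $m_i/2$. For this, replace $X_i$ by $X_iY_1,\dots,X_iY_4$, where $(Y_1,\dots,Y_4)$ realizes $(\frac12,\frac12,\frac12,\frac12)$ and is independent of the old variables.

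Given an admissible vector $(m_r)$ indexed by the odd primes in $\sigma$, put $\pi_0=\{r\mid X_r=1\}$. This set separates two odd primes with probability $1/2$, and separates $2$ and $r$ with probability $(1+m_r)/2$. For (a), take $m_3=m_5=m_7=1/2$ and all other entries zero.

For (b), recall that the primes $2^k\pm1$ with $3\leq k\leq106$ are
\[7,\ 17,\ 31,\ 127,\ 257,\ 8191,\]
the three primes with $k=16,17,19$, which form a set $\sigma_1$, and the three with $k=31,61,89$, which form a set $\sigma_2$. By the rules above the following vectors $m'$ and $m''$, extended by zeros, are admissible. Hence so is $m=(368m'+380m'')/748$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccccc}
r&3&5&7&17&31&127&257&8191&\sigma_1&\sigma_2\\ \hline
m'_r&\frac12&\frac12&\frac12&\frac14&\frac14&\frac14&\frac14&0&0&0\\
m''_r&\frac34&\frac14&\frac14&\frac14&\frac14&\frac14&0&\frac14&\frac18&\frac1{16}\\
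748m_r&469&279&279&187&187&187&92&95&\frac{95}2&\frac{95}4
\end{array}
\]
For every odd prime $r$ we have
\[748m_r+7\geq748\,(c(2,r)-1).\]
For the listed primes this is read from the table, with equality for $3$ and $5$. For the others it follows from $748/107<7$.

Now let $\pi=\pi_0$ with probability $1496/1503$, and let $\pi=\sigma\setminus\{2\}$ with probability $7/1503$. Two odd primes are separated with probability $748/1503=1/\theta$. The primes $2$ and $r$ are separated with probability $(748(1+m_r)+7)/1503\geq c(2,r)/\theta$.
\end{proof}

\section{Coprime commutators in soluble groups}

In this section $G$ is a soluble group whose coprime commutators have at most $n$ conjugates. To bound $[G:F(G)]$ we may factor out $\Phi(G)$. By Gasch\"utz's theorem (see \cite[Theorem 1.12]{mw}) we then have $G=V\rtimes H$, where $V=F(G)$ is a faithful completely reducible $H$-module, possibly of mixed characteristic. Put $N=F(H)$, and write $V_\pi$ for the Hall $\pi$-subgroup of $V$. Lemma \ref{random} will be applied to the set of prime divisors of $|G|$.

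\begin{lemma}\label{comm}
Let $z\in H$ have $\pi$-part $x$ and $\pi'$-part $y$. Then every element of $[V_\pi,y]\oplus[V_{\pi'},x]$ is a $\pi$-commutator.
\end{lemma}
\begin{proof}
If $u\in V_\pi$ and $w\in V_{\pi'}$, then $xu$ is a $\pi$-element and $yw$ is a $\pi'$-element. Since $V$ is abelian and $[x,y]=1$, we have $[xu,yw]=[x,w][u,y]$.
\end{proof}

\begin{lemma}\label{minimal}
Let $U_1,\dots,U_s$ be irreducible modules for a nilpotent group $M$, and suppose that $Q\trianglelefteq M$ is faithful on their direct sum but on no proper subsum. Then for each $j$ there is $z_j\in Q\cap Z(M)$ of prime order, different from the characteristic of $U_j$, which has no nonzero fixed points on $U_j$ and centralizes $U_i$ for all $i\ne j$.
\end{lemma}
\begin{proof}
The normal subgroup $\bigcap_{i\ne j}C_Q(U_i)$ is nontrivial, so it contains an element $z_j\in Z(M)$ of prime order. This element acts nontrivially on the irreducible module $U_j$, and hence fixes no nonzero vector. In particular its order is not the characteristic.
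\end{proof}

\begin{proof}[Proof of Theorem \ref{meta}]
We may replace the given group by its second Fitting subgroup. So we are in the situation above, with $H=N$. Write $V=U_1\oplus\dots\oplus U_s$, where $U_j$ is irreducible of characteristic $p_j$. For each Sylow $q$-subgroup $N_q$ choose a minimal set $J_q$ of indices such that $N_q$ is faithful on $\bigoplus_{j\in J_q}U_j$. Multiplying the elements given by Lemma \ref{minimal}, we find $z\in Z(N)$ whose $q$-part has no nonzero fixed points on $U_j$, for all $q$ and all $j\in J_q$.

For $j\in J_q$ let $A_{j,q}$ be the group induced on $U_j$ by the centralizer in $N_q$ of all $U_i$ with $i\in J_q$ and $i<j$. Then
\[|N|=\prod_q\prod_{j\in J_q}|A_{j,q}|.\]
For fixed $j$ the groups $A_{j,q}$ are the Sylow subgroups of a nilpotent $p_j'$-subgroup of $GL(U_j)$. Choose $u_j\in U_j$ for this subgroup by Theorem \ref{orbit}.

Given $\pi$, let $u$ be the sum of those $u_j$ for which $j\in J_q$ for some $q$ separated from $p_j$. By Lemma \ref{comm}, $u$ is a $\pi$-commutator. As $N$ is nilpotent, $|u^N|=\prod_q|u^{N_q}|$, and Lemma \ref{chain} gives
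\[\log n\geq\log|u^N|\geq\sum\frac{\log|A_{j,q}|}{c(p_j,q)}.\]
The sum is over the pairs with $j\in J_q$ such that $\pi$ separates $p_j$ and $q$. Taking expectations as in Lemma \ref{random}(b), we obtain $\theta\log n\geq\log|N|$. If the order is odd, then every $c(p_j,q)$ equals $1$, and a uniformly random $\pi$ gives $2\log n\geq\log|N|$.
\end{proof}

When $H$ is not nilpotent we use bases in place of Theorem \ref{orbit}. The proof of the next lemma is a variant of the imprimitive and semilinear reductions in \cite{hm}.

\begin{lemma}\label{two}
Let $X\leq GL(W)$ be a soluble irreducible group over $\F_p$. Suppose that $p\geq5$, or that $O_r(X)\ne1$ for some prime $r$, where $r\geq5$ if $p=3$ and $r\geq11$ if $p=2$. Then $X$ has a base of size at most $2$.
\end{lemma}
\begin{proof}
By Theorem \ref{bases}(c) we may assume that $p\leq3$. Let $A$ be a minimal normal $r$-subgroup of $X$, and let $M_1,\dots,M_m$ be the homogeneous components of $W$ under $A$. The image of $\F_pA$ in $\mathrm{End}(M_1)$ is a field $E$ of order $p^f$ containing a primitive $r$th root of unity. So $f\geq3$ if $p=3$, and $f\geq5$ if $p=2$.

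Let $Y$ be generated by $E^*$ and the group induced on $M_1$ by its stabilizer. Then $Y$ is soluble, irreducible and $E$-semilinear. Its normal subgroup $Y_0$ of $E$-linear elements is completely reducible. Choose $x,y$ for $Y_0$ by Theorem \ref{bases}(c), and let $T$ consist of the elements of $Y$ fixing the vector $x$ and the line $Ey$. Then $T\cap Y_0=1$, so $T$ embeds in the Galois group of $E$. By Hilbert's Theorem 90 we may rescale $y$ so that $T$ fixes it.

If $E=\F_p(\alpha)$, then $(x,\alpha y)$ has trivial stabilizer in $Y$. Two such pairs are $Y$-conjugate only if the scalars are Galois conjugate. There are at least six monic irreducible polynomials of degree $f$ over $\F_p$, so $Y$ has at least six regular orbits on $M_1\oplus M_1$.

Colour the components as in Theorem \ref{bases}(a), and assign to different colours pairs from different regular orbits. Move to each $M_i$, by an element of $X$, the pair assigned to its colour, and add the resulting pairs. An element of $X$ fixing the sum preserves the colouring. Hence it fixes each $M_i$, and then it acts trivially on each $M_i$.
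\end{proof}

\begin{theorem}\label{soluble}
We have $[G:F(G)]\leq n^4$.
\end{theorem}
\begin{proof}
Choose a minimal family $U_1,\dots,U_s$ of irreducible $N$-submodules of $V$ on whose sum $N$ is faithful. Let $p_j$ be the characteristic of $U_j$, and let $z_j\in Z(N)$, of order $q_j$, be given by Lemma \ref{minimal}. The $U_j$ are pairwise nonisomorphic. So their sum is direct, and its $N$-submodules are the subsums $U_J=\bigoplus_{j\in J}U_j$.

Call an irreducible $N$-module \emph{small} if it has characteristic $2$ and $N$ induces a $\{3,5,7\}$-group on it, or it has characteristic $3$ and $N$ induces a $2$-group on it. Let $V''$ be the sum of the small irreducible $N$-submodules of $V$, and $V'$ the sum of the others. Then $V=V'\oplus V''$, and both summands are $H$-invariant. Number the $U_j$ so that the small ones come last.

We claim that every $U_J$ contains three vectors whose common centralizer in $H$ is $C_H(U_J)$, and that two suffice if $U_J\leq V'$. Let $X\geq N$ be the stabilizer of $U_J$ in $H$. It permutes the $U_j$ with $j\in J$, and the sum over each orbit is an irreducible $X$-module. Apply Theorem \ref{bases}(b), or Lemma \ref{two} if $U_J\leq V'$, to each of these modules, and add the bases coordinatewise. This gives the required number of vectors, with common centralizer $C_H(U_J)$ in $X$. No $z_j$ with $j\in J$ fixes all of these vectors, so they generate $U_J$ as an $N$-module. Since $N$ is normal in $H$, any element of $H$ fixing them lies in $X$. The claim follows. (This last step is used for quasisimple normal subgroups in \cite{hm}.)

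Put $H_j=C_H(U_1\oplus\dots\oplus U_j)$, with $H_0=H$, and $w_j=\log[H_{j-1}:H_j]$. The subgroup $[N,H_s]$ of $N$ centralizes every $U_j$, so it is trivial. Thus $H_s\leq C_H(N)\leq N$, whence $H_s=1$ and $\sum_jw_j=\log|H|$.

Given $\pi$, let $J$ be the set of $j$ such that $\pi$ separates $p_j$ and $q_j$. By Lemma \ref{comm} with $z=z_1\cdots z_s$, all elements of $U_J$ are $\pi$-commutators. Let $J''\subseteq J$ index the small modules, and put $J'=J\setminus J''$ and $C=C_H(U_{J'})$. By the claim there are $a\in U_{J'}$ and $b\in U_{J''}$ such that
\[|a^H|^2\geq[H:C],\qquad|b^C|^3\geq[C:C_H(U_J)].\]
As $V'$ and $V''$ are $H$-invariant, Lemma \ref{chain} gives $|(a+b)^H|\geq|a^H||b^C|$.

Now centralize the $U_j$ with $j\in J$ one at a time, in increasing order of $j$. The group reached before step $j$ contains $H_{j-1}$, so the index at that step is at least $[H_{j-1}:H_j]$. Therefore
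\[\log n\geq\frac12\sum_{j\in J'}w_j+\frac13\sum_{j\in J''}w_j.\]
If $U_j$ is small, then $\{p_j,q_j\}$ is $\{2,3\}$, $\{2,5\}$ or $\{2,7\}$. So when we take expectations as in Lemma \ref{random}(a), every $w_j$ receives a coefficient of at least $1/4$. Hence $|H|\leq n^4$.
\end{proof}

\section{Groups with trivial soluble radical}

The only coprime commutators used in this section are real elements of odd order. For standard facts on groups of Lie type we refer to \cite{mt}. Real elements are chosen in a similar way, by means of primitive prime divisors, in \cite{tv}.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple group and $S\leq A\leq\Aut S$. Then $S$ has a real element $s$ of odd order such that $|s^A|^2\geq4|A|$.
\end{lemma}
\begin{proof}
First let $S=PSL_2(q)$ with $q=p^f$, so that $|\Aut S|=fq(q^2-1)$. Since $PSL_2(5)\cong PSL_2(4)$, assume that $q\neq5$. For even $q$ take $s$ of order $q-1$, so that $|s^S|=q(q+1)$. For odd $q$ let the order of $s$ be the odd one of the numbers $(q\pm1)/2$, so that $|s^S|\geq q(q-1)$. These elements are real, and $|s^S|^2\geq4|\Aut S|$ unless $q=4,8,9$. In these three cases $|s^S|^2\geq2|\Aut S|$, which suffices if $A\ne\Aut S$. If $A=\Aut S$, of order $120$, $1512$, $1440$ respectively, take elements of order $5$, $7$, $5$. They have $24$, $216$, $144$ conjugates under $A$. In $PSL_3(4)$ an element of order $5$ is real and has $4032$ conjugates, which is also enough.

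Every other simple group satisfies $|S|\geq(4|\Out S|)^3$. For $|S|\geq2^{19}$ this follows from the well-known bound $|\Out S|\leq\log|S|$, and the smaller groups are listed in \cite{atlas}. So it suffices to find a real element $s$ of odd order with $|C_S(s)|^3\leq|S|$. The sporadic groups and the Tits group have such an element by \cite{atlas}. In the remaining groups we find one with abelian centralizer, and apply Theorem \ref{orders}(a). In $A_d$ with $d\geq7$, a cycle of odd length $d-2$ or $d-3$ will do.

Let $S$ be of Lie type over $\F_q$, and let $\hat S$ be the corresponding simply connected group. It is enough to find a real element of $\hat S$ with abelian centralizer whose order is odd and prime to $|Z(\hat S)|$. Centralizers of semisimple elements in the ambient algebraic group are connected. Hence regular semisimple elements have abelian centralizers, and a semisimple element is real in $\hat S$ as soon as it is real in the algebraic group. The latter is automatic when the Weyl group contains $-1$.

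Suppose that $\hat S$ is $SL_3(q)$ or $SU_3(q)$, with $q\geq3$. For odd $q$ take a nontrivial unipotent element of $SO_3(q)\cong PGL_2(q)$. It is real and has a single Jordan block. For even $q$ the number $q^2-1$ has a prime divisor $\ell\geq5$. An element of order $\ell$ in the natural subgroup $SL_2(q)$ is real and has three distinct eigenvalues.

Suppose that $S$ is classical of dimension $d\geq4$, with $d\geq7$ in the orthogonal case. Put $e=d-2$ for orthogonal groups of even dimension, and $e=2\lfloor d/2\rfloor$ otherwise. Let $\ell$ be a primitive prime divisor of $q^e-1$, or $\ell=7$ if $(q,e)=(2,6)$. Then $\ell\geq5$ and $\ell\nmid|Z(\hat S)|$. The group $Sp_e(q)$, and one of the groups $\Omega^\pm_e(q)$, contain an element of order $\ell$ with $e$ distinct eigenvalues, none equal to $1$. Use the first in the linear, unitary and symplectic cases, and the second in the orthogonal case. We obtain a regular semisimple element of order $\ell$ in $\hat S$. It is real, because it lies in an algebraic subgroup of type $C_{e/2}$ or $B_{e/2}$.

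Finally, for the types
\[{}^2B_2,\ {}^2G_2,\ G_2,\ {}^3D_4,\ {}^2F_4,\ F_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8\]
put $e=4,6,6,12,12,12,12,12,18,30$ respectively. A primitive prime divisor $\ell\geq5$ of $q^e-1$ divides $|\hat S|$, but does not divide the order of any proper parabolic subgroup. By the Borel--Tits theorem an element of order $\ell$ commutes with no nontrivial unipotent element of $\hat S$, so it is regular. The Weyl group contains $-1$ except in types $E_6$ and ${}^2E_6$, where we choose the element inside $F_4(q)$.
\end{proof}

We must also control the permutations of the simple factors. For $d\geq7$ let $\mathcal K_d$ be the set of cycles in $A_d$ of odd length $d-2$ or $d-3$. This is a single conjugacy class, invariant under inversion and under all automorphisms, and
\[|\mathcal K_d|\geq d!/(6d)\geq d!/4^{d-1}.\]
For any group $P$, let $\beta(P)$ be the product of the numbers $|\mathcal K_d|$ over the composition factors of $P$ isomorphic to some $A_d$ with $d\geq7$, counted with multiplicity.

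\begin{lemma}\label{alt}
{\rm(a)} Every group $P$ has a real element $g$ of odd order with $|g^P|\geq\beta(P)$.

{\rm(b)} A permutation group $P$ of degree $k$ has order at most $4^{k-1}\beta(P)$.
\end{lemma}
\begin{proof}
(a) Let $M$ be a minimal normal subgroup of $P$, and choose a suitable $x\in P/M$ by induction. If $\beta(M)=1$, lift $x$ by Lemma \ref{real}. Otherwise $M=S_1\times\dots\times S_m$ with $S_i\cong A_d$ and $d\geq7$. Let $m_i$ be the length of the $\langle x\rangle$-orbit of $S_i$. For $g$ in the coset $x$, the element $g^{m_i}$ induces an inner automorphism of $S_i$, because $x$ has odd order and $|\Out A_d|=2$. Let $\Omega(x)$ be the set of $g\in x$ for which all these automorphisms are induced by elements of $\mathcal K_d$.

As in a wreath product, the $M$-classes in the coset $x$ are determined by the classes of the cycle products, one for each orbit on the factors, and these can be prescribed freely. So $\Omega(x)$ is a single $M$-class. An orbit of length $l$ contributes a factor $|\mathcal K_d||A_d|^{l-1}$ to its size, whence $|\Omega(x)|\geq\beta(M)$.

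An element $g\in\Omega(x)$ has odd order, since its images in $P/M$ and $\Aut M$ do. If $t\in P$ inverts $x$, then $\Omega(x)^t=\Omega(x^{-1})=\Omega(x)^{-1}$, so $g$ is real. Finally, $|g^P|\geq|x^{P/M}||\Omega(x)|\geq\beta(P)$.

(b) If $P\geq A_k$, use the bound on $|\mathcal K_k|$ for $k\geq7$, and $k!\leq4^{k-1}$ for $k\leq6$. Any other primitive group has $k\geq5$ and $|P|<3^k\leq4^{k-1}$ by Theorem \ref{orders}(b). An intransitive or imprimitive group has a subnormal series whose factors are permutation groups of smaller degrees $k_i$, with $\sum(k_i-1)\leq k-1$. The function $\beta$ is multiplicative along this series, so induction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $F(R)=F(G)$, Theorem \ref{soluble} gives $[R:F(G)]\leq n^4$. Passing to $G/R$, it remains to prove that $|G|\leq n^3$ when $R=1$.

Let $S_1\times\dots\times S_k$ be the socle of $G$, with each $S_i$ simple, and let $B$ be the kernel of the action of $G$ on the set of factors. Put $B_i=C_B(S_1\cdots S_i)$, so that $B_0=B$ and $B_k=1$. The group $B_{i-1}/B_i$ lies between $S_i$ and $\Aut S_i$. Choose $s_i\in S_i$ for it by Lemma \ref{simple}. The product $s=s_1\cdots s_k$ is real and of odd order, so Lemmas \ref{real} and \ref{chain} yield
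\[n^2\geq|s^B|^2\geq\prod_{i=1}^k4[B_{i-1}:B_i]=4^k|B|.\]
By Lemmas \ref{alt} and \ref{real} we also have $[G:B]\leq4^k\beta(G/B)\leq4^kn$. Hence $|G|\leq n^3$.
\end{proof}

\section{Groups with Fitting subgroup of large index}

The first example rests on the fact that no set of primes separates all three pairs from $\{2,3,5\}$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Q_1\leq GL_8(3)$ and $Q_2\leq GL_{16}(5)$ be the groups of orders $2^{18}$ and $2^{47}$ found at the end of Section 3. Put
\[G_1=\F_3^8\rtimes Q_1,\qquad G_2=\F_5^{16}\rtimes Q_2,\qquad G_3=\F_{25}\rtimes C_3,\]
where $C_3$ acts by multiplication. In each case the Fitting subgroup is the vector space, and it contains all coprime commutators. These have at most $2^{11}$, $2^{34}$ and $3$ conjugates respectively. Moreover, the $\pi$-commutators of $G_i$ are trivial unless $\pi$ separates the two primes dividing $|G_i|$.

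For a positive integer $a$ let $M=2^{374a}$, and let $3^b$ be the largest power of $3$ not exceeding $M$. Consider the direct product
\[G=G_1^{34a}\times G_2^{11a}\times G_3^b.\]
A coprime commutator of $G$ is trivial in at least one of the three displayed factors, and has at most $M$ conjugates in each of the others. So the hypothesis holds with $n=M^2$, whereas
\[[G:F(G)]=M^{18/11}M^{47/34}\,3^b=\frac{3^b}{M}\,n^\theta.\]
Since $\log3$ is irrational, $3^b/M>1-\epsilon$ for infinitely many $a$.

For the second assertion fix $2k$ odd primes and a large integer $M$. For each pair $p<q$ of these primes take a Frobenius group with elementary abelian $q$-kernel and complement of order $p$, and form the direct product of $\lfloor\log M/\log p\rfloor$ copies of it. Let $G$ be the direct product of the resulting $k(2k-1)$ groups. A set of primes separates at most $k^2$ of the pairs, so the hypothesis holds with $n=M^{k^2}$. On the other hand, $[G:F(G)]\geq\delta M^{k(2k-1)}=\delta n^{2-1/k}$, where $\delta>0$ does not depend on $M$. It suffices to take $k>1/\epsilon$ and let $M$ grow.
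\end{proof}

\end{document}
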